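\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\pa{\partial}
\def\om{\omega}
\def\les{\lesssim}
\def\Lb{\underline{L}}
\def\E{\mathcal{E}}
\def\N{\mathcal{N}}
\def\K{\mathcal{K}}
\def\R{\mathbb{R}}
\def\lin{\mathrm{lin}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{On the pointwise decay of defocusing semilinear waves in three space dimensions for all small powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen the pointwise estimates of Wei and Yang for large solutions of the defocusing semilinear wave equation in $\R^{1+3}$ with power $1<p\leq 2$. The uniform decay rate is improved for $\frac32<p<2$, and uniform decay is extended to the endpoint $p=\sqrt2$. For $1<p<\sqrt2$, where the known bounds allow growth, we prove polynomial decay in time at every point of space outside a set of Hausdorff dimension less than one. We also prove polynomial decay of the supremum norm outside a set of times of density zero.
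\end{abstract}

\section{Introduction}

In this paper we study the pointwise behavior at large times of real solutions to the defocusing semilinear wave equation
\begin{equation}\label{NLW}
\Box\phi=|\phi|^{p-1}\phi,\qquad \phi(0,x)=\phi_0(x),\quad \pa_t\phi(0,x)=\phi_1(x)
\end{equation}
in $\R^{1+3}$, where $\Box=-\pa_t^2+\Delta$ and $1<p\le2$. No smallness or symmetry is assumed. By time reversal it is enough to consider $t\ge0$.

Finite energy solutions are global by the work of Ginibre and Velo \cite{GV}. Pointwise decay for large data goes back to Strauss \cite{Strauss}, who treated $3\le p<5$; see also \cite{BS}. Pecher \cite{Pecher} reached $p>\frac{1+\sqrt{13}}2$ by means of the conformal energy. Using the $r$-weighted estimates of Dafermos and Rodnianski \cite{DR}, Yang proved decay for $2<p<5$ in \cite{Ypt} and boundedness for $\frac32<p\le2$ in \cite{Ybd}. In one space dimension, Lindblad and Tao \cite{LT} showed that the supremum norm decays on average in time. Wei and Yang \cite{WY1,WY2} later obtained polynomial decay for all $p>1$ in dimensions one and two.

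In three dimensions with $p\le 2$, the best result known to us is that of Wei and Yang \cite{WY}. Following them, set
\[
\E_{k,\gamma}=\sum_{l\le k}\int_{\R^3}(1+|x|)^{\gamma+2l}(|\nabla^{l+1}\phi_0|^2+|\nabla^l\phi_1|^2)\,dx+\int_{\R^3}(1+|x|)^\gamma|\phi_0|^{p+1}dx,
\]
and write $u_+=1+|t-|x||$, $v_+=1+t+|x|$. For $\E_{1,2}<\infty$ and $1<p<2$ they proved
\begin{equation}\label{old}
|\phi|\le C v_+^{-\frac{(p-1)^2}{p+1}}u_+^{\frac{3-2p}{p+1}}\quad(|x|\le t),\qquad
|\phi|\le C (u_+v_+)^{-\frac{p-1}{p+1}}\quad(|x|\ge t),
\end{equation}
and for $p=2$ they proved $|\phi|\le C_\epsilon(u_+v_+)^{-\frac13+\epsilon}$. These bounds give decay in time only for $p>\sqrt2$. They asked whether solutions can blow up at time infinity when $p$ is close to $1$.

The aim of this paper is to improve \eqref{old} and to establish decay in the remaining range of powers. Our first result is the following.

\begin{Thm}\label{T1}
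Assume $\E_{1,2}<\infty$. For $1<p<2$, the solution of \eqref{NLW} satisfies
\begin{equation}\label{new}
|\phi(t,x)|\le C\big(\E_{1,2}^{\frac12}+\E_{0,2}^{\frac p{p+1}}\big)\,v_+^{-\frac{p-1}{p+1}}\cdot
\begin{cases}
u_+^{\frac{1+p-p^2}{p+1}},&|x|\le t,\\[3pt]
u_+^{-\frac{2p-1}{p+1}},&|x|\ge t,
\end{cases}
\end{equation}
with $C$ depending only on $p$. For $p=2$ the same holds with the constant $C(\E_{1,2}^{1/2}+\E_{0,2})$ and an extra factor $\log^{1/3}(1+v_+)$. Moreover, for $1<p<\frac{1+\sqrt5}2$,
\begin{equation}\label{littleo}
\|\phi(t)\|_{L^\infty}=o\big(t^{\frac{2-p^2}{p+1}}\big)\qquad\text{as }t\to\infty.
\end{equation}
In particular $\|\phi(t)\|_{L^\infty}\to0$ when $p=\sqrt2$.
\end{Thm}

The next two theorems give decay for powers arbitrarily close to $1$.

\begin{Thm}\label{T2}
Assume $\E_{1,2}<\infty$ and $1<p<\sqrt3$. For $0<\alpha<1$ put
\[
\kappa_\alpha=\frac{p-1}2-\frac{1-\alpha}{2-\alpha}\cdot\frac{3-p^2}{p+1}.
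\]
Then for every $x$ outside a set of zero $\alpha$-dimensional Hausdorff measure, and every $\epsilon>0$,
\[
\phi(t,x)=O(t^{-\kappa_\alpha+\epsilon})\qquad\text{as }t\to\infty .
\]
In particular, for $1<p\le\sqrt2$, the points $x$ at which $\phi(t,x)$ fails to decay polynomially form a set of Hausdorff dimension at most
\[
\frac{4(2-p^2)}{7-3p^2}<1 .
\]
\end{Thm}

\begin{Thm}\label{T3}
Assume $\E_{1,2}<\infty$ and $1<p<2$, and put $d_p=\min\{p(p-1),1\}$. Then for $T\ge2$,
\[
\Big(\frac1T\int_T^{2T}\|\phi(t)\|_{L^\infty}^2\,dt\Big)^{\frac12}\le C\,T^{-\frac{d_p}{5-p}}\log T,
\]
where $C$ depends only on $p$ and an upper bound for $\E_{1,2}$. Consequently, for each $\kappa<\frac{d_p}{5-p}$, we have $\|\phi(t)\|_{L^\infty}\le t^{-\kappa}$ outside a set of times of density zero.
\end{Thm}

Some remarks are in order.

\begin{Remark}
Compared with \eqref{old}, estimate \eqref{new} gains the factor $(u_+/v_+)^{\frac{(p-1)(2-p)}{p+1}}$ inside the light cone and $u_+^{-\frac p{p+1}}$ outside it. For $\frac32<p<2$, the decay exponent of $\|\phi(t)\|_{L^\infty}$ increases from $\frac{(p-1)^2}{p+1}$ to $\frac{\min\{p-1,\,p^2-2\}}{p+1}$. At $p=\frac53$, for instance, $t^{-1/6}$ becomes $t^{-1/4}$.
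\end{Remark}

\begin{Remark}
At $\alpha=0$ the formula for $\kappa_\alpha$ gives $\frac{p^2-2}{p+1}$, which is the rate of \eqref{old} at a fixed point $x$. As $\alpha\to1$ it increases to $\frac{p-1}2$. Thus $\sqrt2$ is the power at which our bound for the dimension of the exceptional set reaches zero. Theorem \ref{T3} is a quantitative three dimensional counterpart, for weighted data, of the averaged decay in \cite{LT}.
\end{Remark}

\begin{Remark}
We do not prove that $\|\phi(t)\|_{L^\infty}\to0$ along all times when $1<p<\sqrt2$, so the question of \cite{WY} is not completely settled. Theorems \ref{T2} and \ref{T3} show that any failure of decay is confined to a thin set, both in space and in time. We do not claim that our exponents are sharp.
\end{Remark}

We now describe the main ideas. As in \cite{Pecher,Ypt,WY}, the representation formula reduces a bound at $q=(t_0,x_0)$ to a weighted bound for the potential energy on the backward light cone $\N^-(q)$. Our multiplier is, up to inessential changes, the one introduced in \cite{WY}. It is built from a null conformal Killing field $K_e$ that depends on a unit vector $e$, and \cite{WY} takes $e=\pm x_0/|x_0|$. We instead tilt $e$ away from $x_0/|x_0|$ by an angle of order $\sqrt{u_+/v_+}$. This costs nothing, but it gives $K_e(q)$ an outgoing component of size $u_+v_+$. The resulting flux estimate implies \eqref{new}.

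For \eqref{littleo} we use the bulk term of the same multiplier, which is discarded in \cite{WY}. It forces every rescaled limit of the energy momentum tensor to be that of a homogeneous expanding perfect fluid. Such a fluid has infinite potential energy unless it vanishes. Rescaling arguments of this kind are familiar from wave maps; see for example \cite{ST}.

Theorems \ref{T2} and \ref{T3} exploit oscillation, which a flux estimate cannot see. We apply the flux estimate only on a short piece of $\N^-(q)$. What remains is a free wave, and a free wave cannot be large on a big set. The linear estimate expressing this is a standard one; compare \cite{BBCR,CHL} for fractal measures and \cite{JMR} for the logarithmic endpoint Strichartz estimate. For Theorem \ref{T2} we also need to remove high frequencies. This is done by a bound for the time derivative of the solution on each line $x=\text{const}$.

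\section{Preliminaries and notation}

We write $\langle\cdot,\cdot\rangle$ for the Minkowski metric $m=\mathrm{diag}(-1,1,1,1)$, which is used to raise and lower indices. Set $r=|x|$, $\pa=(\pa_t,\nabla)$, and
\[
L=\pa_t+\pa_r,\quad S=t\pa_t+r\pa_r,\quad B_j=t\pa_j+x_j\pa_t,\quad F=|\phi|^{p-1}\phi,\quad G=\tfrac2{p+1}|\phi|^{p+1}.
\]
The constant in $\les$ depends only on $p$. The constant in $\les_*$ may also depend on an upper bound for $\E_{1,2}$ and on parameters that have been declared fixed.

By Hardy's inequality $\|\phi_0\|_{L^2}\les\|r\nabla\phi_0\|_{L^2}$, the data lie in $H^2\times H^1$. This regularity persists for all time, because the energy is conserved and
\begin{equation}\label{gradF}
\|\nabla F\|_{L^2}\le p\|\phi\|_{L^\infty}^{p-1}\|\nabla\phi\|_{L^2}\les(1+\|\phi\|_{H^2})\|\nabla\phi\|_{L^2}.
\end{equation}
Hence $\phi$ is continuous, and bounded on bounded time intervals. The currents used below belong to $W^{1,1}_{\rm loc}$, so the divergence theorem applies to them.

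For $q=(t_0,x_0)$, let $\mathcal J^-(q)=\{|x-x_0|\le t_0-t,\ t\ge0\}$. We parametrize its lateral boundary $\N^-(q)$ by
\[
(t_0-s,\ x_0-s\om),\qquad 0\le s\le t_0,\quad \om\in\mathbb S^2,
\]
and put $n=\pa_t+\om\cdot\nabla$ and $d\sigma=s^2\,ds\,d\om$. For any current $J$,
\begin{equation}\label{stokes}
\int_{\N^-(q)}J(n)\,d\sigma+\iint_{\mathcal J^-(q)}\pa^\mu J_\mu\,dxdt=\int_{|x-x_0|\le t_0}J(\pa_t)(0,x)\,dx.
\end{equation}
For a covector $\xi$, define
\[
\Theta[\xi]_{\mu\nu}=\xi_\mu\xi_\nu-\tfrac12m_{\mu\nu}\big(\langle\xi,\xi\rangle+G\big).
\]
The energy momentum tensor $\Theta=\Theta[\pa\phi]$ is divergence free. For every $\xi$ and all future directed causal vectors $X,Y$, the dominant energy condition gives
\begin{equation}\label{DEC}
\Theta[\xi](X,Y)\ge-\tfrac12\langle X,Y\rangle G\ge0.
\end{equation}
For example, the current $\max\{r-t,0\}^2\,\Theta(\pa_t,\cdot)$ has divergence $2\max\{r-t,0\}\Theta(\pa_t,L)\ge0$. Therefore
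\begin{equation}\label{ext}
\int_{\N^-(q)}\max\{r-t,0\}^2|\phi|^{p+1}d\sigma\les\E_{0,2}.
\end{equation}

If $\varphi$ is the free wave with the same Cauchy data as $\phi$ at a time $t_1\le t_0$, then
\begin{equation}\label{rep}
\phi(q)=\varphi(q)-\frac1{4\pi}\int_0^{t_0-t_1}\!\!\int_{\mathbb S^2}F(t_0-s,x_0-s\om)\,s\,d\om\, ds .
\end{equation}
For $t_1=0$ we denote this free wave by $\phi_\lin$. It obeys the following standard bound.

\begin{Lem}\label{Llin}
We have $|\phi_\lin|\les\E_{1,2}^{1/2}\,v_+^{-1}u_+^{-1/2}$.
\end{Lem}

\begin{proof}
Consider a free wave whose data are supported in $\{r\le2\}$ and have norm one in $H^2\times H^1$. It vanishes for $|r-t|>2$. It is $O((1+t)^{-1})$, by Sobolev embedding for $t\le5$ and by Kirchhoff's formula and the trace theorem for $t\ge5$.

Split $(\phi_0,\phi_1)$ into dyadic pieces at the scales $R=1,2,4,\dots$. After rescaling to unit size, each piece has norm $\les R^{-3/2}\E_{1,2}^{1/2}$. So it contributes $\les\E_{1,2}^{1/2}R^{-1/2}(R+t)^{-1}$, and only where $|r-t|\le2R$. There $R\gtrsim u_+$ and $R+t\gtrsim v_+$. Summing over $R$ proves the lemma.
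\end{proof}

\section{Weighted energy estimates with tilted multipliers}

Throughout this section $1<p\le2$. For $q=(t_0,x_0)$ we write $x_0=r_0\theta$ with $r_0\ge0$ and $|\theta|=1$, and we set
\[
\gamma=p-1\quad\text{if } r_0\le t_0,\qquad \gamma=2\quad\text{if } r_0>t_0 .
\]

\begin{Prop}\label{Pflux}
Let $z=1-\om\cdot\theta$, and let $u_+,v_+$ be evaluated at $q$. Then
\begin{equation}\label{flux}
\int_{\N^-(q)}(u_++v_+z)\,|\phi|^{p+1}d\sigma\les\E_{0,2}\,u_+^{1-\gamma}.
\end{equation}
\end{Prop}

\begin{proof}
We first give a short derivation of the multiplier estimate of \cite{WY}, with no restriction on the position of $q$. Fix a unit vector $e$ and choose coordinates with $e=(1,0,0)$. Put $u=t-x_1$, $y=(x_2,x_3)$, $L_1=\pa_t+\pa_1$, $\Lb_1=\pa_t-\pa_1$, and
\[
K=K_e=u^2\Lb_1+|y|^2L_1+2u\,y\cdot\nabla_y=2uS-(t^2-r^2)L_1 .
\]
This field is null and future directed, or zero. It satisfies
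\[
\pa_\mu K_\nu+\pa_\nu K_\mu=4u\,m_{\mu\nu},\qquad Ku=2u^2,\qquad \text{while}\quad \pa^\mu u=-L_1^\mu .
\]
For $u\neq0$, let $\xi=u^{-1}\pa(u\phi)$ and $P_\mu=\Theta[\xi]_{\mu\nu}K^\nu$. With $Z=u\Lb_1+2y\cdot\nabla_y$ we have $K=|y|^2L_1+uZ$, and expanding gives
\begin{equation}\label{Pexp}
P_\mu=\Theta_{\mu\nu}K^\nu+2u\phi\,\pa_\mu\phi-2\phi^2(L_1)_\mu+\phi\big(Z_\mu L_1\phi-(L_1)_\mu Z\phi\big).
\end{equation}
Hence $P$ is regular across $u=0$.

To compute its divergence, let $\psi=u\phi$ and $A_{\mu\nu}=\pa_\mu\psi\pa_\nu\psi-\frac12m_{\mu\nu}\langle\pa\psi,\pa\psi\rangle$. Since $\pa^\mu(u^{-2}\pa_\mu\psi)=u^{-1}\Box\phi$,
\[
\pa^\mu(u^{-2}A_{\mu\nu})=u^{-1}F\,\pa_\nu\psi+u^{-3}\langle\pa\psi,\pa\psi\rangle\,\pa_\nu u .
\]
Contracted with $K$, the last term cancels $u^{-2}A_{\mu\nu}\pa^\mu K^\nu=-2u^{-1}\langle\pa\psi,\pa\psi\rangle$. Therefore
\[
\pa^\mu P_\mu=F(K\phi+2u\phi)-\tfrac12\pa^\mu(GK_\mu)=(p-3)uG .
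\]
Next we use $\langle\xi,\xi\rangle=-\xi(L_1)\xi(\Lb_1)+|\nabla_y\phi|^2$, $\xi(L_1)=L_1\phi$ and $u\xi(\Lb_1)=u\Lb_1\phi+2\phi$. They give
\begin{equation}\label{Pcomp}
P(L_1)=|b|^2+u^2G,\qquad P(\Lb_1)=a^2+(x_2\pa_3\phi-x_3\pa_2\phi)^2+|y|^2G,
\end{equation}
where
\[
a=S\phi+2\phi-B_1\phi,\qquad b_j=u\pa_j\phi+x_jL_1\phi=B_j\phi+(x_j\pa_1-x_1\pa_j)\phi\quad(j=2,3).
\]

Let $f(u)=\max\{u,1\}^{p-3}$. Let $g(u)$ equal $5$ for $u\le0$, $5-4u$ for $0\le u\le1$, and $1$ for $u\ge1$. Consider the current
\[
J=f(u)P+g(u)\Theta(\pa_t,\cdot).
\]
Its divergence is
\[
\pa^\mu J_\mu=-f'|b|^2+\big((p-3)uf-u^2f'\big)G-g'\,\Theta(\pa_t,L_1).
\]
The coefficient of $G$ is nonnegative for $u\le0$ and vanishes for $u>1$. For $0<u<1$ it is at least $-2$, while there $-g'\Theta(\pa_t,L_1)\ge2G$ by \eqref{DEC}. Thus
\begin{equation}\label{bulk}
\pa^\mu J_\mu\ge-f'(u)|b|^2\ge0 .
\end{equation}
By \eqref{Pexp} and Hardy's inequality, $\int_{t=0}J(\pa_t)\,dx\les\E_{0,2}$, uniformly in $e$.

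On $\N^-(q)$, inequality \eqref{DEC} gives $J(n)\ge\frac12\big(1-f(u)\langle K,n\rangle\big)G$. Since $K$ is conformal Killing, $\langle K,n\rangle$ is constant along each generator of the cone. Also $u\le u(q)$ on the cone, and $f$ is nonincreasing. So \eqref{stokes} yields, for every unit vector $e$,
\begin{equation}\label{fluxe}
\int_{\N^-(q)}\Big(1-f(t_0-x_0\cdot e)\,\langle K_e(q),n\rangle\Big)|\phi|^{p+1}d\sigma\les\E_{0,2}.
\end{equation}

We now choose the directions. Let $u_0=t_0-r_0$ and $v_0=t_0+r_0$. Take a unit vector $\theta'\perp\theta$ and set
\[
k=\frac{u_+}{2v_+}\in\big(0,\tfrac12\big],\qquad e_\pm=(1-2k)\theta\pm2\sqrt{k(1-k)}\,\theta' .
\]
For both signs, $t_0-x_0\cdot e_\pm=(1-k)u_0+kv_0$. This number is at most $\frac32u_+$ if $u_0\ge0$. It is at most $-\frac12|u_0|+\frac12u_+=\frac12$ if $u_0<0$. In either case
\[
f(t_0-x_0\cdot e_\pm)\gtrsim u_+^{\gamma-2}.
\]
Furthermore,
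\[
-2\langle S(q),n\rangle=v_0z+u_0(2-z),\qquad \tfrac12\sum_\pm(1-e_\pm\cdot\om)=(1-k)z+k(2-z).
\]
The second expression for $K$ therefore gives
\begin{align*}
-\tfrac12\sum_\pm\langle K_{e_\pm}(q),n\rangle
&=\big((1-k)u_0+kv_0\big)\big(v_0z+u_0(2-z)\big)-u_0v_0\big((1-k)z+k(2-z)\big)\\
&=kv_0^2\,z+(1-k)u_0^2\,(2-z).
\end{align*}
Add the estimates \eqref{fluxe} for $e_+$ and $e_-$. Since $0\le z\le2$ and $u_+^{\gamma-2}\le1$, the total weight is bounded below by a constant multiple of
\[
u_+^{\gamma-2}\big(k(1+v_0^2)z+(1+u_0^2)(2-z)\big)\gtrsim u_+^{\gamma-1}\big(v_+z+u_+(2-z)\big)\gtrsim u_+^{\gamma-1}(u_++v_+z).
\]
This proves \eqref{flux}.
\end{proof}

The same current controls the solution on time slices and in the interior of the light cone. We write $B\phi=(B_1\phi,B_2\phi,B_3\phi)$.

\begin{Prop}\label{Pslice}
We have
\begin{equation}\label{boost}
\iint_{r\le t-1}t^{p-4}|B\phi|^2\,dxdt\les\E_{0,2}.
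\end{equation}
For $T\ge1$ and $t\geq 0$, let $\Sigma=\{x:\ T/4\le t+r\le4T\}$. Then at time $t$,
\begin{equation}\label{slice}
\int_\Sigma\phi^2dx\les_*T^{\frac13},\qquad
\int_\Sigma\big(|\phi|^{p+1}+|L\phi|^2\big)dx+\int_{\Sigma\cap\{r<t\}}\Big(1-\frac rt\Big)^2|\pa\phi|^2dx\les_*T^{1-p}.
\end{equation}
\end{Prop}

\begin{proof}
Integrate \eqref{bulk} over a backward cone truncated at time $t$. Drop the nonnegative lateral flux and send the vertex to time infinity. By \eqref{Pcomp},
\[
\int_{\R^3}\Big(f(u)\big(a^2+|b|^2+(u^2+|y|^2)G\big)+G\Big)dx+\int_0^t\!\!\int_{\R^3}|f'(u)|\,|b|^2\,dxdt'\les\E_{0,2}.
\]
We have $f(u)\ge v_+^{p-3}$ everywhere, and $|f'(u)|\gtrsim t^{p-4}$ where $r<t-1$. Replacing $e$ by $-e$ changes the sign of $B_1\phi$ in $a$ and of the rotation term in $b_j$. Summing over the six coordinate directions thus gives \eqref{boost}, together with
\[
\int_{\R^3}v_+^{p-1}|\phi|^{p+1}+v_+^{p-3}\big(|S\phi+2\phi|^2+|B\phi|^2\big)\,dx\les\E_{0,2}.
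\]
By H\"older's inequality,
\[
\int_\Sigma\phi^2dx\les_*T^{\frac{2(1-p)}{p+1}}\,T^{\frac{3(p-1)}{p+1}}\le T^{\frac13}.
\]
Hence $\int_\Sigma(|S\phi|^2+|B\phi|^2)dx\les_*T^{3-p}$. The remaining bounds follow from the identities
\[
(t+r)L=S+r^{-1}x\cdot B,\qquad (t^2-r^2)\pa_t=tS-x\cdot B,\qquad t\pa_j=B_j-x_j\pa_t.\qedhere
\]
\end{proof}

\section{Uniform pointwise behavior of the solutions}

In this section we prove Theorem \ref{T1}. Put $\beta=1-p\gamma$. Thus $\beta=1+p-p^2$ inside the light cone and $\beta=1-2p$ outside it. For an interval $I\subset[0,t_0]$, let
\[
D_I(q)=\int_I\int_{\mathbb S^2}|\phi(t_0-s,x_0-s\om)|^p\,s\,d\om\,ds .
\]
With $W=u_++v_+z$, we have
\[
|\phi|^ps=\big(W|\phi|^{p+1}s^2\big)^{\frac p{p+1}}\big(W^{-p}s^{1-p}\big)^{\frac1{p+1}},\qquad
\int_{\mathbb S^2}W^{-p}d\om=2\pi\int_0^2W^{-p}dz\les v_+^{-1}u_+^{1-p}.
\]
So H\"older's inequality and Proposition \ref{Pflux} give
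\begin{equation}\label{D}
D_I(q)\les\E_{0,2}^{\frac p{p+1}}\Big(v_+^{-1}u_+^{\beta}\int_Is^{1-p}ds\Big)^{\frac1{p+1}}.
\end{equation}

For $1<p<2$ we take $I=[0,t_0]$, for which $\int_Is^{1-p}ds\les v_+^{2-p}$. This bounds the nonlinear term in \eqref{rep} by the right side of \eqref{new}. The linear term is handled by Lemma \ref{Llin}, because
\[
v_+^{-1}u_+^{-\frac12}\le v_+^{-\frac{p-1}{p+1}}u_+^{-\frac{2p-1}{p+1}}\qquad\text{for }p\le2 .
\]
This proves \eqref{new}.

For $p=2$ we use a bootstrap, as in \cite{WY}. Fix $T$ and let $M=\sup_{t\le T}\|\phi(t)\|_{L^\infty}$. For $t_0\le T$, put $s_0=\min\{t_0,v_+^{-4}\}$. By Cauchy--Schwarz and \eqref{flux},
\[
D_{[0,s_0]}(q)\les M^{\frac12}\Big(\int_{\N^-(q)}|\phi|^3d\sigma\Big)^{\frac12}s_0^{\frac12}\les(M\E_{0,2})^{\frac12}v_+^{-2}.
\]
Applying \eqref{D} on $[s_0,t_0]$, we obtain
\[
|\phi(q)|\les\big(\E_{1,2}^{\frac12}+\E_{0,2}^{\frac23}+(M\E_{0,2})^{\frac12}\big)\big(v_+^{-1}u_+^\beta\log(1+v_+)\big)^{\frac13}.
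\]
The last factor is bounded, since $\beta<0$. Taking the supremum over $q$ gives $M\les\E_{1,2}^{1/2}+\E_{0,2}$, independently of $T$. Substituting this back proves the statement for $p=2$.

The proof of \eqref{littleo} rests on the following improvement of \eqref{slice}.

\begin{Prop}\label{Prig}
For every compact subset $\K$ of $\mathcal C=\{r<t\}$,
\[
\iint_{T\K}\big(|\pa\phi|^2+|\phi|^{p+1}\big)\,dxdt=o(T^{2-p})\qquad\text{as }T\to\infty .
\]
\end{Prop}

\begin{proof}
For a function $h$, let $[h]_T$ be the measure on $\mathcal C$ with density $T^{p+2}h(Tt,Tx)$. Then $[h]_T(\K)=T^{p-2}\iint_{T\K}h$. By \eqref{slice}, the measures $[|\pa\phi|^2+|\phi|^{p+1}]_T$ are locally bounded, uniformly for large $T$.

Let $\rho=\sqrt{t^2-r^2}$ and $U=S/\rho$. Then
\[
\langle U,U\rangle=-1,\qquad \nabla_UU=0,\qquad \operatorname{div}U=3/\rho,\qquad U\rho=1 .
\]
The fields $B_j$ span the orthogonal complement of $U$. Hence on $T\K$,
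\[
|\pa_\mu\phi+U_\mu\, U\phi|\le C_\K T^{-1}|B\phi| .
\]
Since the integral in \eqref{boost} converges, $[T^{-2}|B\phi|^2]_T(\K)\to0$.

Any sequence $T\to\infty$ has a subsequence along which $[(U\phi)^2]_T$ converges weakly to a measure $\Lambda\ge0$. By the above, along this subsequence
\[
[\pa_\mu\phi\,\pa_\nu\phi]_T\rightharpoonup U_\mu U_\nu\Lambda .
\]
Now we use the identity $\frac12\Box\phi^2=\langle\pa\phi,\pa\phi\rangle+|\phi|^{p+1}$. By \eqref{slice}, $T^{-2}[\phi^2]_T(\K)=O(T^{p-\frac83})$. So $[\Box\phi^2]_T=T^{-2}\Box[\phi^2]_T$ tends to zero as a distribution. It follows that $[|\phi|^{p+1}]_T\rightharpoonup\Lambda$, and therefore
\[
[\Theta_{\mu\nu}]_T\rightharpoonup(U_\mu U_\nu+c_p\,m_{\mu\nu})\Lambda,\qquad c_p=\frac{p-1}{2(p+1)}\in(0,1).
\]
The limit is divergence free, that is,
\[
U_\nu\big(U\Lambda+3\rho^{-1}\Lambda\big)+c_p\,\pa_\nu\Lambda=0 .
\]
Contracting with $B_j$ gives $B_j\Lambda=0$. Contracting with $U$ gives $(1-c_p)U\Lambda=-3\rho^{-1}\Lambda$. Hence
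\[
\Lambda=c\,\rho^{-3/(1-c_p)}\,dxdt
\]
for a constant $c\ge0$. If $c>0$, this measure gives infinite mass to $\mathcal C\cap\{1<t<2\}$, since its density is $\gtrsim c\,(t-r)^{-3/2}$ near the boundary. But the bound for $|\phi|^{p+1}$ in \eqref{slice} shows that this mass is finite. Thus $\Lambda=0$ for every subsequential limit, and the proposition follows.
\end{proof}

We can now prove \eqref{littleo}. Fix $0<\delta<1$ and $0<\eta<1$, and let $q=(T,x_0)$ with $|x_0|\le(1-\delta)T$. Divide $\N^-(q)$ into the parts $\N_1,\N_2,\N_3$ on which, respectively,
\[
t^2-r^2\ge\eta T^2,\qquad t^2-r^2\le-\eta T^2,\qquad |t^2-r^2|<\eta T^2 .
\]
H\"older's inequality gives
\begin{equation}\label{holder}
\int_{\N_i}|\phi|^ps\,ds\,d\om\le\Big(\int_{\N_i}|\phi|^{p+1}d\sigma\Big)^{\frac p{p+1}}\Big(\int_{\N_i}s^{1-p}ds\,d\om\Big)^{\frac1{p+1}}.
\end{equation}

The part $\N_1$ lies in $T\K$, where $\K=\{t^2-r^2\ge\eta,\ 0\le t\le1\}$. Take a nonnegative $\chi\in C_c^\infty(\mathcal C)$ equal to $1$ on $\K$, and apply \eqref{stokes} to $\chi(\cdot/T)\Theta(\pa_t,\cdot)$. By Proposition \ref{Prig}, $\int_{\N_1}|\phi|^{p+1}d\sigma=o(T^{1-p})$, uniformly in $x_0$.

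On $\N_2$ we have $r+t\le2T$, so $r-t\ge\eta T/2$. By \eqref{ext}, the flux through $\N_2$ is $O(T^{-2})$, which is also $o(T^{1-p})$. Hence for $i=1,2$ the right side of \eqref{holder} is $o(T^{\frac{2-p^2}{p+1}})$.

Along each generator, $t^2-r^2$ is an affine function of $s$ with slope $-2(T-x_0\cdot\om)\le-2\delta T$. So $\N_3$ meets each generator in an interval of length at most $\eta T/\delta$. By \eqref{flux}, the flux through $\N_3$ is $\les_*(\delta T)^{1-p}$. For $i=3$, the right side of \eqref{holder} is therefore at most $C_\delta\,\eta^{\frac{2-p}{p+1}}T^{\frac{2-p^2}{p+1}}$, with $C_\delta$ independent of $\eta$.

The linear part is $O(T^{-1})$. Letting $T\to\infty$ and then $\eta\to0$, we conclude that
\[
\sup_{|x|\le(1-\delta)T}|\phi(T,x)|=o\big(T^{\frac{2-p^2}{p+1}}\big).
\]
Finally, $1+p-p^2>0$ when $p<\frac{1+\sqrt5}2$. So \eqref{new} gives
\[
\limsup_{T\to\infty}\ T^{\frac{p^2-2}{p+1}}\sup_{|x|\ge(1-\delta)T}|\phi(T,x)|\les_*\delta^{\frac{1+p-p^2}{p+1}},
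\]
with a constant independent of $\delta$. Letting $\delta\to0$ completes the proof of Theorem \ref{T1}.

\section{Decay of the solutions outside exceptional sets}

In this section $1<p<2$. For a free wave $\varphi$ of finite energy, $\varphi_\lambda$ denotes its Littlewood--Paley piece at spatial frequency $\lambda\in2^{\mathbb Z}$. The norm $\|\pa\varphi_\lambda\|_{L^2}$ does not depend on time. We include the proof of the following standard estimates.

\begin{Lem}\label{Lfree}
For every bounded interval $I$,
\begin{equation}\label{freet}
\int_I\|\varphi_\lambda(t)\|_{L^\infty}^2dt\les\log(2+\lambda|I|)\,\|\pa\varphi_\lambda\|_{L^2}^2 .
\end{equation}
Let $0<\alpha<1$, and let $\mu$ be a finite Borel measure on $\R^3$ that gives mass at most $R^\alpha$ to every ball of radius $R$. Then
\begin{equation}\label{freex}
\int\sup_t|\varphi_\lambda(t,x)|^2d\mu(x)\le C_\alpha\lambda^{1-\alpha}\|\pa\varphi_\lambda\|_{L^2}^2 .
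\end{equation}
\end{Lem}

\begin{proof}
Write $\varphi_\lambda=\sum_\pm e^{\pm it|D|}f_\pm$, where $\|f_\pm\|_{L^2}\les\lambda^{-1}\|\pa\varphi_\lambda\|_{L^2}$. By stationary phase, the kernel of $e^{\pm it|D|}$, smoothly localized to frequency $\lambda$, is $O\big(\lambda^3(1+\lambda|(t,x)|)^{-1}\big)$. The $TT^*$ argument and Schur's test then give
\[
\int|\varphi_\lambda|^2d\varrho\les\lambda\,\|\pa\varphi_\lambda\|_{L^2}^2\ \sup_q\int\frac{d\varrho(q')}{1+\lambda|q-q'|}
\]
for every finite Borel measure $\varrho$ on $\R^{1+3}$.

For \eqref{freet}, let $\varrho$ be the image of Lebesgue measure on $I$ under $t\mapsto(t,x(t))$, where $x(t)$ is an arbitrary measurable function. The supremum is then $\les\lambda^{-1}\log(2+\lambda|I|)$. For \eqref{freex}, let $\varrho$ be the image of $\mu$ under $x\mapsto(t(x),x)$. The supremum is then $\les\sum_{j\ge0}2^{-j}(2^j/\lambda)^\alpha\le C_\alpha\lambda^{-\alpha}$.
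\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\tau=T^{\frac{2d_p}{5-p}}$, so that $\tau\le T$. Let $I=[t_1,t_1+\tau]$ with $T\le t_1\le2T$, and let $\varphi$ be the free wave with the same data as $\phi$ at time $t_1$. For $t\ge T$ we have $v_+^{-1}u_+^\beta\le T^{-d_p}$. Hence \eqref{rep} and \eqref{D} give
\begin{equation}\label{near}
\sup_{t\in I}\|\phi(t)-\varphi(t)\|_{L^\infty}\les_*\big(\tau^{2-p}T^{-d_p}\big)^{\frac1{p+1}}=\tau^{-\frac12}.
\end{equation}

Theorem \ref{T1} implies $\|\phi(t)\|_{L^\infty}\les_*1+t$. By \eqref{gradF} and the energy inequality for $\nabla\phi$, we get $\|\pa\nabla\varphi\|_{L^2}\les_*T^2$. Also $\|\pa\varphi\|_{L^2}\les_*1$. Bernstein's inequality therefore yields
\[
\sum_{\lambda<T^{-1}}\|\varphi_\lambda\|_{L^\infty}+\sum_{\lambda>T^5}\|\varphi_\lambda\|_{L^\infty}
\les_*\sum_{\lambda<T^{-1}}\lambda^{\frac12}+\sum_{\lambda>T^5}\lambda^{-\frac12}T^2\les T^{-\frac12}.
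\]
There are $O(\log T)$ remaining frequencies. By \eqref{freet}, Cauchy--Schwarz and almost orthogonality, their sum has norm $\les_*\log T$ in $L^2(I;L^\infty)$. Together with \eqref{near}, this gives
\[
\int_I\|\phi(t)\|_{L^\infty}^2dt\les_*\log^2T .
\]
Covering $[T,2T]$ by $O(T/\tau)$ such intervals proves the estimate. The statement about density follows from Chebyshev's inequality.
\end{proof}

For Theorem \ref{T2} we need two more estimates. The first is a localized form of the integrated local energy estimate \cite{Mor,Ygl}.

\begin{Lem}\label{Liled}
For $T\ge1$ and $0<R\le T/8$,
\[
\int_{T/2}^{2T}\!\int_{r\le R}\big(|\pa\phi|^2+r^{-2}\phi^2\big)\,dxdt\les_*R\,T^{1-p}.
\]
\end{Lem}

\begin{proof}
The function $\psi=r\phi$ solves
\[
\psi_{tt}-\psi_{rr}-r^{-2}\Delta_\om\psi+r^{1-p}|\psi|^{p-1}\psi=0 .
\]
Let $h(r)\ge0$ be smooth with bounded support. Multiply the equation by $h\psi_r$ and integrate with respect to $dr\,d\om\,dt$ over $T/2\le t\le2T$. The only boundary term at $r=0$ is $\frac12h(0)\psi_r^2\ge0$, which we drop. This gives
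\[
\iiint\frac{h'}2(\psi_t^2+\psi_r^2)-\frac{(hr^{-2})'}2|\nabla_\om\psi|^2-\frac{(hr^{1-p})'}{p+1}|\psi|^{p+1}
\le\sum_{t=T/2,\,2T}\iint h|\psi_t\psi_r| .
\]
For $H^2$ solutions the computation is justified by mollification.

Take $h=h_0(r)\chi(r/T)$, where
\[
h_0=\frac1{p-1}+\frac r{r+R},
\]
and $\chi\ge0$ is a cutoff equal to $1$ on $[0,\frac18]$ and supported in $[0,\frac14]$. By \eqref{slice} and Hardy's inequality on the ball $\{r\le T/4\}$, the right side is $\les_*T^{1-p}$. The same bound holds for all terms containing $\chi'$.

Since $0\le rh_0'\le\frac14$ and $(p-1)h_0\ge1$, the other terms on the left are nonnegative. For $r\le R$ we have $h_0'\ge\frac1{4R}$ and $-(h_0r^{-2})'\ge R^{-1}r^{-2}$. Hence
\[
\int_{T/2}^{2T}\!\int_{\mathbb S^2}\int_0^R\big(\psi_t^2+\psi_r^2+r^{-2}|\nabla_\om\psi|^2\big)\,dr\,d\om\,dt\les_*R\,T^{1-p}.
\]
Hardy's inequality $\int_0^Rr^{-2}\psi^2dr\le4\int_0^R\psi_r^2dr$ finishes the proof.
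\end{proof}

The second estimate says that the nonlinear part of the solution varies slowly on time scales shorter than $T^{-\nu}$, where
\[
\nu=\frac{3-p^2}{p+1}.
\]

\begin{Prop}\label{Ptime}
Let $w=\phi-\phi_\lin$. For $T\ge1$,
\[
\int_T^{2T}|\pa_tw(t,0)|^2dt\les_*T^{1-p+2\nu}.
\]
\end{Prop}

\begin{proof}
Let $H(t,r,\om)=rF(t,r\om)$. By \eqref{rep},
\[
4\pi w(t,0)=-\int_{\mathbb S^2}\int_0^tH(t-r,r,\om)\,dr\,d\om .
\]
Differentiate in $t$ and write $\pa_t=\frac12L-\frac12(\pa_r-\pa_t)$. The second field is tangent to the cone, so its contribution can be integrated exactly. We obtain
\begin{equation}\label{dtw}
-8\pi\,\pa_tw(t,0)=\int_{\mathbb S^2}H(0,t,\om)\,d\om+\int_{\mathbb S^2}\int_0^t(LH)(t-r,r,\om)\,dr\,d\om .
\end{equation}
As $F$ is continuous and belongs to $H^1_{\rm loc}$, this holds in the sense of distributions.

Since $\phi_0$ is bounded, the squared $L^2([T,2T])$ norm of the first term is $\les\int_{r\ge T}|\phi_0|^{2p}dx\les_*T^{-2}$. This is acceptable.

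For the second term we use $|LH|\les|\phi|^{p-1}(r|L\phi|+|\phi|)$. Let $Y_R(t)$ be the contribution of $R/2<r\le R$, where $R=2T,T,T/2,\dots$. By Cauchy--Schwarz,
\[
|Y_R(t)|^2\les R^{-2}\int_{\N_R(t)}|\phi|^{2(p-1)}d\sigma\cdot\int_{\N_R(t)}\big(|L\phi|^2+r^{-2}\phi^2\big)d\sigma,
\]
where $\N_R(t)=\N^-(t,0)\cap\{R/2<r\le R\}$.

By \eqref{flux}, $\int_{\N^-(t,0)}|\phi|^{p+1}d\sigma\les_*T^{1-p}$ for $T\le t\le2T$. So H\"older's inequality gives
\[
R^{-2}\int_{\N_R(t)}|\phi|^{2(p-1)}d\sigma\les_*R^{-2}\,T^{-\frac{2(p-1)^2}{p+1}}R^{\frac{3(3-p)}{p+1}}=T^{-\frac{2(p-1)^2}{p+1}}R^{\frac{7-5p}{p+1}}.
\]
The integral of the other factor over $T\le t\le2T$ equals
\[
\iint_{\{T\le t'+r\le2T,\ R/2<r\le R\}}\big(|L\phi|^2+r^{-2}\phi^2\big)\,dxdt'\les_*R\,T^{1-p}.
\]
Here we used Lemma \ref{Liled} for $R\le T/8$ and \eqref{slice} for $R>T/8$. Altogether,
\[
\|Y_R\|_{L^2([T,2T])}^2\les_*T^{1-p-\frac{2(p-1)^2}{p+1}}R^{\frac{8-4p}{p+1}}=T^{1-p+2\nu}\,(R/T)^{\frac{8-4p}{p+1}}.
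\]
Since $p<2$, the norms of the $Y_R$ sum geometrically, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Now $p<\sqrt3$, so $\nu>0$. Fix $\alpha\in(0,1)$ and $M\ge1$. Let $\mu$ be a measure as in Lemma \ref{Lfree}, supported in $\{r\le M\}$. We claim that for all large integers $T$,
\begin{equation}\label{maximal}
\int\sup_{T\le t\le2T}|\phi(t,x)|^2d\mu(x)\les_*T^{-2\kappa_\alpha}.
\end{equation}

Let $\zeta\in C_c^\infty(-1,1)$ be even with integral one. For $0<\delta\le1$ put $\zeta_\delta=\delta^{-1}\zeta(\cdot/\delta)$, and let $*$ denote convolution in time. A spatial translation by a vector of length at most $M$ increases $\E_{1,2}$ by a factor of at most $(1+M)^4$. So Proposition \ref{Ptime} holds uniformly on the lines $x=\text{const}$ with $|x|\le M$. We apply it on $[T/2,4T]$, and bound $\phi_\lin$ by Lemma \ref{Llin}. For $T\le t\le2T$ and $|x|\le M$, Cauchy--Schwarz then gives
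\begin{equation}\label{moll}
|\phi-\zeta_\delta*\phi|(t,x)\les_*\big(1+\delta^{\frac12}T^\nu\big)T^{\frac{1-p}2}.
\end{equation}

Next we approximate $\phi$ by free waves on unit time intervals. By Lemma \ref{Liled}, for each integer $\ell$ with $T\le\ell<2T$ we can choose $t_\ell\in[\ell-2,\ell-1]$ so that
\[
E_\ell=\int_{r\le M+5}\big(|\pa\phi|^2+\phi^2\big)(t_\ell,x)\,dx\qquad\text{satisfy}\qquad\sum_\ell E_\ell\les_*T^{1-p}.
\]
Let $\chi$ be a cutoff equal to $1$ on $\{r\le M+4\}$ and supported in $\{r\le M+5\}$. Let $\varphi^\ell$ be the free wave with data $(\chi\phi,\chi\pa_t\phi)$ at time $t_\ell$. Then $\|\pa\varphi^\ell\|_{L^2}^2\les E_\ell$. For $\ell-1\le t\le\ell+2$ and $|x|\le M$, finite speed of propagation, \eqref{rep} and \eqref{D} give
\begin{equation}\label{unit}
|\phi-\varphi^\ell|(t,x)\le D_{[0,4]}(t,x)\les_*T^{-\frac{p(p-1)}{p+1}}\le T^{\frac{1-p}2}.
\end{equation}

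The function $\zeta_\delta*\varphi^\ell=\widehat\zeta(\delta|D|)\varphi^\ell$ is again a free wave, and $|\widehat\zeta(s)|\les(1+|s|)^{-1}$. Summing \eqref{freex} over all frequencies, we find
\[
\big\|\sup_t|\zeta_\delta*\varphi^\ell|\big\|_{L^2(\mu)}\les_*E_\ell^{\frac12}\sum_\lambda\frac{\lambda^{\frac{1-\alpha}2}}{1+\delta\lambda}\les_*\delta^{\frac{\alpha-1}2}E_\ell^{\frac12}.
\]
On the other hand, \eqref{moll} and \eqref{unit} imply, for $|x|\le M$,
\[
\sup_{T\le t\le2T}|\phi(t,x)|^2\les_*\sum_\ell\sup_t|\zeta_\delta*\varphi^\ell(t,x)|^2+(1+\delta T^{2\nu})T^{1-p}.
\]
The left side of \eqref{maximal} is therefore $\les_*(\delta^{\alpha-1}+\delta T^{2\nu})T^{1-p}$. The choice $\delta=T^{-\frac{2\nu}{2-\alpha}}$ proves \eqref{maximal}.

Let $\mathcal Z_\alpha$ be the set of points $x$ at which $\phi(t,x)=O(t^{-\kappa_\alpha+\epsilon})$ fails for some $\epsilon>0$. It is a Borel set, since $\phi$ is continuous. Multiply \eqref{maximal} by $T^{2\kappa_\alpha-2\epsilon}$, sum over dyadic $T$, and let $\epsilon$ run through a sequence tending to zero. This shows that $\mu(\mathcal Z_\alpha)=0$ for every compactly supported $\mu$ as in Lemma \ref{Lfree}.

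By Frostman's lemma \cite[Theorem 8.8]{Mat}, every Borel set of positive $\alpha$-dimensional Hausdorff measure contains the support of a nonzero measure of this kind. Hence $\mathcal Z_\alpha$ has zero $\alpha$-dimensional Hausdorff measure.

Finally, let $1<p\le\sqrt2$. Then $\kappa_\alpha>0$ if and only if $(2-\alpha)(p^2-1)>2(1-\alpha)(3-p^2)$, that is,
\[
\alpha>\frac{4(2-p^2)}{7-3p^2}.
\]
For each such $\alpha<1$, the points without polynomial decay lie in $\mathcal Z_\alpha$. This gives the bound for the dimension and completes the proof.
\end{proof}

\end{document}
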